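\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\thet}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[Dissipative heating below the exponent $6/5$]{Weak solutions to the generalized Navier--Stokes--Fourier system with dissipative heating below the exponent $6/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes--Fourier equations, dissipative heating, shear-thinning fluids, large-data existence, convex integration}
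\subjclass[2020]{35Q35, 35D30, 76A05}

\begin{abstract}
We study an incompressible heat conducting fluid of power-law type with buoyancy and dissipative heating in a bounded three-dimensional domain. Weak solutions are known to exist for growth exponents $p>6/5$. We treat the range $1<p<6/5$, where the energy estimate gives no compactness of the convective term. For the fully coupled system, we construct weak solutions with the energy equality for a dense set of initial velocities, and solutions with an arbitrarily small prescribed energy excess for all data. If the temperature does not act back on the flow, we obtain the exact energy equality for all data, under a structural condition satisfied by the usual power laws. In particular, these fluids have a Leray--Hopf solution for every initial velocity of finite energy.
\end{abstract}

\maketitle

\section{Introduction}

The Oberbeck--Boussinesq description of thermal convection neglects the heat produced by internal friction. A model which keeps this heat, together with the work of the buoyancy force, was derived in \cite{KRT}. Abbatiello, Bul\'{\i}\v{c}ek and Lear \cite{ABL} developed a large-data existence theory for its non-Newtonian version when the growth exponent of the stress satisfies $p>6/5$. This is exactly the range in which $W^{1,p}$ embeds compactly into $L^2$. The present paper concerns the exponents below this threshold.

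\subsection{The system}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^{1,1}$, let $T>0$, and put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. The velocity $v$, the pressure $\pi$ and the temperature $\thet$ are to satisfy in $Q$
\begin{equation}\label{sys}
\begin{aligned}
\partial_t v+\diver(v\otimes v)-\diver S+\nabla\pi&=\thet f,\qquad \diver v=0,\\
\partial_t\thet+\diver(\thet v)-\diver(\kappa(\thet)\nabla\thet)&=S:Dv-\thet\, v\cdot f .
\end{aligned}
\end{equation}
Here $Dv$ is the symmetric part of $\nabla v$, and $f$ is a given field, typically gravity.

\subsection{Constitutive assumptions}
We keep the hypotheses of \cite{ABL}, apart from the range of $p$. The conductivity $\kappa$ is continuous on $(0,\infty)$, with $0<\underline\kappa\le\kappa\le\overline\kappa$. The stress is $S=S^*(\thet,Dv)$, where $S^*:(0,\infty)\times\R^{3\times3}_{\rm sym}\to\R^{3\times3}_{\rm sym}$ is continuous and, for some $\underline\nu,\overline\nu>0$,
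\begin{equation}\label{nu}
\begin{gathered}
(S^*(\thet,D_1)-S^*(\thet,D_2)):(D_1-D_2)\ge0,\qquad S^*(\thet,0)=0,\\
S^*(\thet,D):D\ge\underline\nu|D|^p-\overline\nu,\qquad |S^*(\thet,D)|\le\overline\nu(1+|D|)^{p-1}.
\end{gathered}
\end{equation}

\subsection{Boundary and initial conditions}
The wall is impermeable and insulating, and it obeys Navier's law with a coefficient $\alpha\ge0$. Thus
\begin{equation}\label{bc}
v\cdot n=0,\quad \alpha v_\tau+(Sn)_\tau=0,\quad \nabla\thet\cdot n=0\quad\text{on }\Sigma,\qquad (v,\thet)(0)=(v_0,\thet_0).
\end{equation}

\section{Definition of solution and main theorem}

\subsection{Function spaces}
Let $H$ be the closure in $L^2(\Omega)^3$ of the smooth, compactly supported solenoidal fields. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the product of $L^2$, and we set
\begin{gather*}
|u|_*=\|u\|_{1,p}+\|u\|_{7/4}+\sqrt\alpha\,\|u\|_{L^2(\partial\Omega)},\qquad V=\{u\in H:|u|_*<\infty\},\\
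\T=\{\varphi\in H\cap W^{1,4}(\Omega)^3:D\varphi\in L^\infty\},\qquad Z=L^{8/7}(0,T;L^{7/3}(\Omega)).
\end{gather*}
The norm of $V$ is $\|\cdot\|+|\cdot|_*$. Let $P$ be the orthogonal projection of $H$ onto the complement of the finite-dimensional space $\{\varphi\in\T:D\varphi=0\}$. We use Korn's inequality in the forms
\begin{equation}\label{korn}
\|u\|_{1,p}\le C(\|Du\|_p+\|u\|),\qquad \|P\varphi\|_{1,4}\le C\|D\varphi\|_4 ,
\end{equation}
and the fact that $u\in V$ and $Du\in L^\infty$ imply $u\in\T$; see \cite{AG}. The data satisfy
\begin{equation}\label{data}
v_0\in H,\qquad \thet_0>0,\qquad \thet_0,\log\thet_0\in L^1(\Omega),\qquad f\in L^\infty(Q)^3 .
\end{equation}

\subsection{Weak solutions and main theorem}
\begin{definition}\label{def}
Let $\rho\in C([0,T])$. A pair $(v,\thet)$ with $\thet>0$ a.e.\ is a \emph{weak solution with energy excess $\rho$} if the following holds, where $S=S^*(\thet,Dv)$ and $\eta=\log\thet$. First,
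\begin{equation}\label{reg}
\begin{gathered}
v\in C_{\rm weak}([0,T];H)\cap L^p(0,T;W^{1,p}),\qquad \alpha|v|^2\in L^1(\Sigma),\\
\thet\in L^\infty(0,T;L^1)\cap Z\cap L^q(Q)\cap L^r(0,T;W^{1,r})\quad\text{for }1\le q<\tfrac53,\ 1\le r<\tfrac54,\\
\eta\in L^\infty(0,T;L^1)\cap L^2(0,T;W^{1,2}).
\end{gathered}
\end{equation}
For every $\varphi\in\T$, in the sense of distributions on $(0,T)$,
\begin{equation}\label{mom}
\ddt(v,\varphi)=\int_\Omega(v\otimes v-S):D\varphi-\alpha\int_{\partial\Omega}v\cdot\varphi+(\thet f,\varphi).
\end{equation}
For every $\psi\in C^1_c([0,T);W^{1,\infty}(\Omega))$, nonnegative in \eqref{ent},
\begin{align}
-\int_Q\bigl(\thet\,\partial_t\psi+(\thet v-\kappa(\thet)\nabla\thet)\cdot\nabla\psi\bigr)&=\int_Q(S:Dv-\thet v\cdot f)\psi+\int_\Omega\thet_0\psi(0),\label{int}\\
-\int_Q\bigl(\eta\,\partial_t\psi+(\eta v-\kappa(\thet)\nabla\eta)\cdot\nabla\psi\bigr)&\ge\int_Q\Bigl(\frac{S:Dv}{\thet}+\kappa(\thet)|\nabla\eta|^2-v\cdot f\Bigr)\psi+\int_\Omega\psi(0)\log\thet_0 .\label{ent}
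\end{align}
For almost every $t$,
\begin{equation}\label{tot}
\tfrac12\|v(t)\|^2+\|\thet(t)\|_1+\alpha\int_0^t\!\!\int_{\partial\Omega}|v|^2=\tfrac12\|v_0\|^2+\|\thet_0\|_1+\rho(t).
\end{equation}
Finally, $\|v(t)-v_0\|+\|\thet(t)-\thet_0\|_1\to0$ as $t\to0$ outside a null set. If $\rho=0$, we call $(v,\thet)$ a \emph{weak solution}.
\end{definition}

A weak solution in this sense meets the requirements of \cite[Definition~2.1]{ABL} with one change. The tensor $v\otimes v$ is now only integrable, so we use solenoidal test functions, and the pressure is only a distribution. (We also retain in \eqref{ent} the term $v\cdot f$, which appears in the differential form of the entropy inequality in \cite{ABL}.) On the other hand, \eqref{tot} and \eqref{int} are equalities. In \cite{ABL} these are obtained for $p>8/5$ and $p\ge11/5$, respectively.

We call $\rho\in C([0,T])$ a \emph{gauge} if it is nondecreasing, $\rho(0)=0$, and $\rho>0$ on $(0,T]$.

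\begin{theorem}\label{main}
Let $1<p<6/5$, and let $\kappa$, $S^*$ and the data be as above.
\begin{enumerate}
\item[(i)] For every gauge $\rho$ there is a weak solution with energy excess $\rho$, and $v\in C([0,T];H)$.
\item[(ii)] For every $\ep>0$ there is $\tilde v_0\in H$ with $\|\tilde v_0-v_0\|<\ep$ such that the data $(\tilde v_0,\thet_0,f)$ admit a weak solution, and $v\in C([0,T];H)$.
\item[(iii)] Suppose that $f=0$, that $S^*$ does not depend on $\thet$, and that for some $K\ge2$ the function $\m(D_1,D_2)=(S^*(D_1)-S^*(D_2)):(D_1-D_2)$ satisfies
\begin{equation}\label{qt}
\m(D_1,D_2)\le K\bigl(\m(D_1,D_3)+\m(D_3,D_2)\bigr)\quad\text{for all }D_1,D_2,D_3 .
\end{equation}
Then every pair $(v_0,\thet_0)$ admits a weak solution. For all $t\in[0,T]$, with at most one exception,
\begin{equation}\label{kin}
\|v(t)\|^2+2\int_0^t\Bigl(\int_\Omega S:Dv+\alpha\int_{\partial\Omega}|v|^2\Bigr)=\|v_0\|^2 .
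\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{qt} holds for $S^*(D)=\nu(\epsilon+|D|)^{p-2}D$ with $\nu>0$ and $\epsilon\ge0$. Indeed, $\m(D_1,D_2)$ is then comparable to the squared distance between the tensors $(\epsilon+|D_i|)^{(p-2)/2}D_i$; see \cite{DE}. So (iii) gives, in particular, a Leray--Hopf solution of the isothermal power-law system for every $v_0\in H$.

Let us compare the theorem with earlier work. The existence theorems in \cite{ABL}, in the recent paper \cite{ABK} on Dirichlet conditions, and in the isothermal theory \cite{DRW} all assume $p>6/5$. Below this value, Abbatiello and Feireisl \cite{AF} obtained isothermal dissipative solutions, whose momentum equation contains a defect measure. Burczak, Modena and Sz\'ekelyhidi \cite{BMS} treated the isothermal problem on the torus by convex integration. Their Leray--Hopf solutions start from data produced by the construction. Their solutions for arbitrary data satisfy no energy inequality and attain the data only weakly in $L^2$. For the Euler equations on the torus, admissible solutions were found for dense data in \cite{SW}, and very recently for all data by Demmel and Wiedemann \cite{DW}. To our knowledge no part of Theorem~\ref{main} was known, and (iii) is new even without the temperature.

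The theorem does not settle everything. We do not reach the endpoint $p=6/5$. For the fully coupled system we cannot take $\rho=0$ in (i) for every datum, because the proof of (iii) needs the viscous and external forces to depend monotonically on the velocity alone.

Several ingredients come from elsewhere. Our building blocks are the intermittent jets of \cite{BCV}, and the iteration with a prescribed energy follows \cite{BMS}. Convex integration was combined with Fourier's law in \cite{CFK}. Gaining energy by restarting a subsolution and then averaging is also the starting point of \cite{DW}. The averaging there relies on the convexity of the set of Euler subsolutions, which is lost for a nonlinear viscosity; Lemma~\ref{mix} is our substitute.

The proof is organized as follows. In Section~\ref{s:app} we modify the convective term by a stress that is small in $L^1(\Omega)$ at every time, and we show that the modified solutions form a compact set. In Section~\ref{s:ci} we remove this stress by a perturbation that depends continuously on the solution. In Section~\ref{s:proof} a fixed point argument couples the perturbation with the viscous term and the temperature, and the theorem follows. Two limit passages are postponed to the Appendix.

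\section{The approximating system and its solutions}\label{s:app}

\subsection{Stresses and viscous forces}
For $E\in L^1(\Omega;\R^{3\times3}_{\rm sym})$ let $[E]$ be the functional $\varphi\mapsto\int_\Omega E:D\varphi$ on $\T$. These functionals form a Banach space $Y$ with the quotient norm $\|F\|_Y=\inf\{\|E\|_1:[E]=F\}$. The energy needed to produce $F\in Y$ as a Reynolds stress is measured by
\[
N(F)=\inf\Bigl\{\int_\Omega\tr R:\ R\ge0,\ [R]=F\Bigr\}.
\]
The functional $N$ is sublinear. Since $E+|E|\,\mathrm{Id}\ge0$ and $[\,|E|\,\mathrm{Id}]=0$, we have
\[
\|F\|_Y\le N(F)\le5\|F\|_Y,\qquad N([u\otimes u])\le\|u\|^2 .
\]
By \eqref{korn} and the Hahn--Banach theorem,
\begin{equation}\label{HB}
\ell\circ P\in Y\quad\text{and}\quad\|\ell\circ P\|_Y\le C\|\ell\|_{(W^{1,4})^*}\qquad\text{for all }\ell\in(W^{1,4}(\Omega)^3)^* .
\end{equation}

Let $X$ consist of the measurable $u:(0,T)\to V$ for which $\|u\|_X=\|Du\|_{L^p(Q)}+\sqrt\alpha\|u\|_{L^2(\Sigma)}$ is finite. Let $X'=L^{p'}(Q;\R^{3\times3}_{\rm sym})\times L^2(\Sigma)^3$. For $h=(h^1,h^2)\in X'$ we put, at almost every time,
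\[
\langle h,u\rangle=\int_\Omega h^1:Du+\sqrt\alpha\int_{\partial\Omega}h^2\cdot u .
\]
The viscous and frictional force is $A_\thet u=(S^*(\thet,Du),\sqrt\alpha\,u)\in X'$. Note that $\langle A_\thet u,u\rangle\ge0$.

\subsection{Definition of the approximation}
Throughout, $I$ is either $(0,T]$ or $[0,T]$. We fix $M\ge1$ and a continuous, nondecreasing function $\rho>0$ on $I$.

Choose $B_i\in C_c^\infty(\Omega;\R^{3\times3}_{\rm sym})$, $i\ge1$, dense in the unit ball of $L^1$, and put $\ell_i(y)=-(\diver B_i,y)$. Then $\sup_i\ell_i(y)=\|Dy\|_\infty$ for $y\in V$. For real $k\ge1$ and $y\in H$ set
\[
c_i=\min\{1,(k-i+1)_+\},\quad L=\max_i c_i\ell_i(y)_+,\quad \pi_i=(c_i\ell_i(y)-L/2)_+,\quad J_k(y)=\frac{\sum_i\pi_iB_i}{1+\sum_i\pi_i}.
\]
The tensor $J_k(y)$ depends continuously on $k$ and on finitely many $\ell_i(y)$. It satisfies $\|J_k(y)\|_1\le1$ and $\|J_k(y)\|_\infty\le C(k)$. Moreover $\sum\pi_i\ge L/2$, and $\ell_i(y)\ge L/2$ whenever $\pi_i>0$. Hence, for $y\in V$,
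\begin{equation}\label{J}
\int_\Omega J_k(y):Dy\ge\Bigl(\tfrac12\max_{i\le k}\ell_i(y)-1\Bigr)_+ .
\end{equation}
Let $g:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Given continuous functions $k\ge1$ and $\sigma>0$ on $I$, we replace the convective term by
\[
\Gamma(t,y)(\varphi)=\int_\Omega\bigl(g(|y|^2/k)\,y\otimes y-\sigma J_k(y)\bigr):D\varphi-\sigma\int_\Omega|Py|^{1/2}Py\cdot P\varphi .
\]
By \eqref{HB}, $\Gamma:I\times H\to Y$ is continuous. For $y\in V\cap L^{5/2}$ the formula makes sense for all $\varphi\in V\cap L^{5/2}$. The truncated convective term does no work: with a compactly supported primitive $\mathcal G$ of $g(\cdot/k)/2$, its product with $Dy$ is $\diver(\mathcal G(|y|^2)y)$. Therefore
\begin{equation}\label{H}
\mathcal H:=-\Gamma(t,y)(y)=\sigma\int_\Omega J_k(y):Dy+\sigma\|Py\|_{5/2}^{5/2}\ge0 .
\end{equation}
The last term will prevent concentration at almost every time, and the term with $J_k$ will prevent it at the remaining times.

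A \emph{background} consists of $\mu\in[\frac12,1]$, $U\in C([0,T];H)\cap X$, $G_0\in C([0,T];Y)$ and $h_0\in X'$ such that
\[
\ddt(U,\varphi)=G_0(\varphi)-\langle h_0,\varphi\rangle\quad(\varphi\in\T),\qquad U(0)=(1-\mu)v_0 .
\]
Parts (i) and (ii) use only the \emph{trivial background}, in which $\mu=1$ and $U,G_0,h_0$ vanish. A triple $(\thet,b,w)$ is \emph{admissible} if $\thet>0$ is measurable, $\|b\|_Z\le M\|f\|_\infty$, and $w\in C(I;V)$ with $|w|_*\le1$. The approximating problem for such a triple is
\begin{equation}\label{app}
\ddt(y,\varphi)=\Gamma(t,y)(\varphi)+\frac1\mu\bigl((b,\varphi)+\langle h_0-A_\thet v,\varphi\rangle\bigr),\qquad v=U+\mu y+w,\qquad y(0)=v_0,
\end{equation}
for all $\varphi\in V\cap L^{5/2}$. Its solutions are required to lie in $C([0,T];H)\cap X$, and in $L^{5/2}((\tau,T)\times\Omega)$ for each $\tau>0$. With a solution we associate
\begin{equation}\label{uGj}
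u=U+\mu y,\qquad G=G_0+\mu\Gamma(t,y),\qquad j(t)=\int_0^t\bigl(\langle A_\thet v,v\rangle-(b,v)\bigr).
\end{equation}
Then $u(0)=v_0$, $v=u+w$, and
\begin{equation}\label{mean}
\ddt(u,\varphi)=G(\varphi)-\langle A_\thet v,\varphi\rangle+(b,\varphi)\qquad(\varphi\in\T).
\end{equation}

\begin{lemma}\label{exist}
Problem \eqref{app} has a solution for every admissible triple.
\end{lemma}
The proof is given in Appendix~\ref{a:gal}.

\subsection{Uniform estimates}
We test \eqref{app} by $y$. This is justified by Steklov averaging on compact subintervals of $(0,T]$, and it extends to $s=0$ by continuity. We obtain
\begin{equation}\label{ey}
\tfrac12\|y(t)\|^2-\tfrac12\|y(s)\|^2+\int_s^t\mathcal H=\frac1\mu\int_s^t\bigl((b,y)+\langle h_0-A_\thet v,y\rangle\bigr).
\end{equation}
Since $\mu y=v-U-w$, the right-hand side equals
\[
-\mu^{-2}\int_s^t\langle A_\thet v,v\rangle+\int_s^t\bigl(\mu^{-1}(b,y)+\mu^{-1}\langle h_0,y\rangle+\mu^{-2}\langle A_\thet v,U+w\rangle\bigr).
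\]
Thus \eqref{nu} and Young's inequality give
\begin{equation}\label{C0}
\sup_t\|y(t)\|+\|y\|_X+\|A_\thet v\|_{X'}+\int_0^T\mathcal H\le C_0 ,
\end{equation}
where $C_0$ depends only on $M$, the structural constants, and bounds for the norms of the data and the background. The norms of $U$, $w$ and $h_0$ over $(s,t)$, and the norm of $b$ in $L^1(s,t;L^2)$, tend to zero uniformly as $t-s\to0$. So H\"older's inequality yields a modulus of continuity $\varpi$ with
\begin{equation}\label{upper}
\tfrac12\|y(t)\|^2+\mu^{-2}\int_s^t\langle A_\thet v,v\rangle\le\tfrac12\|y(s)\|^2+\varpi(t-s),\qquad 0\le s\le t\le T .
\end{equation}
Neither $C_0$ nor $\varpi$ depends on $k$, $\sigma$ or the admissible triple.

We now fix $\sigma=c\rho$, with $c>0$ so small that the two terms of $\Gamma$ containing $\sigma$ together have $N\le\rho/2$ whenever $\|y\|\le C_0$. Then \eqref{app} implies, for $\varphi\in\T$ and with $C$ independent of $k$,
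\begin{equation}\label{weak}
|(y(t)-y(s),\varphi)|\le C\bigl((t-s)\|D\varphi\|_\infty+(t-s)^{\frac1p}\|D\varphi\|_p+(t-s)^{\frac12}\sqrt\alpha\|\varphi\|_{L^2(\partial\Omega)}+(t-s)^{\frac18}\|\varphi\|\bigr).
\end{equation}

\begin{lemma}\label{comp}
The function $k$ can be chosen so that all solutions of \eqref{app}, for all admissible triples, satisfy
\begin{equation}\label{small}
N\bigl(\Gamma(t,y)-[y\otimes y]\bigr)\le\rho(t)\qquad\text{on }I,
\end{equation}
and the pairs $(y,j)$ form a relatively compact subset of $C([0,T];H)\times C([0,T])$.
\end{lemma}

\begin{proof}
Let $0<T'\le T$, and let $y^n$ be solutions for arbitrary admissible triples and functions $k^n$. Assume that either (a) $k^n$ does not depend on $n$, or (b) $k^n\ge n$ on $I\cap[0,T']$. We claim that a subsequence converges in $C([0,T'];H)$.

By \eqref{C0} and \eqref{weak}, a subsequence converges to some $y$ in $C_{\rm weak}([0,T];H)$. By the bound in $L^p(0,T;W^{1,p})$ and Ehrling's lemma, it converges in $L^1(Q)$. By \eqref{H}, it is bounded in $L^{5/2}((\tau,T)\times\Omega)$ for each $\tau>0$. Hence we may assume that $y^n(s)\to y(s)$ in $H$ for almost every $s$.

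Let $t_n\to t$ in $[0,T']$. Since $y^n(t_n)\rightharpoonup y(t)$, it suffices to prove $\limsup\|y^n(t_n)\|\le\|y(t)\|$. For $t=0$ this follows from \eqref{upper}. For $t>0$, \eqref{upper} gives
\[
\limsup_n\|y^n(t_n)\|^2\le\|y(s)\|^2+2\varpi(t-s)\qquad\text{for a.e. }s<t .
\]
As $y$ is weakly continuous, it remains to show that
\begin{equation}\label{left}
\operatorname*{ess\,liminf}_{s\uparrow t}|(y(t)-y(s),y(s))|=0 .
\end{equation}
In case (b), \eqref{J}, \eqref{C0} and Fatou's lemma give $\int_{t/2}^t\|Dy\|_\infty<\infty$. Thus $y(s)\in\T$ for almost every $s\in(t/2,t)$, and the function
\[
\lambda(s)=\|Dy(s)\|_\infty+\|Dy(s)\|_p^p+\alpha\|y(s)\|^2_{L^2(\partial\Omega)}
\]
is integrable on $(t/2,t)$. Consequently $\operatorname{ess\,liminf}_{s\uparrow t}(t-s)\lambda(s)=0$. Inequality \eqref{weak} holds for the limit $y$, and the choice $\varphi=y(s)$ gives \eqref{left}. In case (a), the function $k$ is bounded on $[t/2,t]$. Hence, for $s\ge t/2$, \eqref{weak} holds for all $\varphi\in V\cap L^{5/2}$ with $(t-s)^{2/5}\|\varphi\|_{5/2}$ in place of the first term. The same argument applies with $\|y(s)\|_{5/2}^{5/2}$ in place of $\|Dy(s)\|_\infty$. The claim follows.

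Put $T_n=2^{-n}T$ for $n\ge0$. Compact subsets of $H$ are uniformly square integrable. So by case (b) and a contradiction argument there are numbers $k_n$ such that $k\ge k_n$ on $I\cap[0,T_n]$ implies
\[
\sup_{t\le T_n}\int_{\{|y(t)|^2>k_n\}}|y(t)|^2\le\rho(T_{n+1})/10 .
\]
If $I=(0,T]$, choose a continuous $k$ which meets all these conditions. If $I=[0,T]$, use only $n=0$, with $\rho(0)$ on the right, and take $k$ constant. In both cases \eqref{small} follows. For this $k$, case (a) gives the compactness of the functions $y$. Then \eqref{upper} shows that the functions $j$ are equicontinuous.
\end{proof}

From now on $\Gamma$ is always chosen according to Lemma~\ref{comp}.

\section{Removal of the Reynolds stress}\label{s:ci}

The assumption $p<6/5$ enters only through the following lemma.

\begin{lemma}\label{jet}
Let $\phi\in C_c^\infty(\Omega)$, and let $\xi\in\R^3$ be a unit vector. There are $z_n,\tilde z_n\in C^1(\R;V)$ such that, uniformly in time as $n\to\infty$,
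\[
|z_n|_*+|\tilde z_n|_*+\|\tilde z_n\|\to0,\qquad \|z_n\|^2\to\|\phi\|^2,
\]
and the functionals
\[
(z_n,\cdot),\qquad(\partial_tz_n,\cdot),\qquad(\tilde z_n,\cdot),\qquad(\partial_t\tilde z_n,\cdot)-[z_n\otimes z_n-\phi^2\xi\otimes\xi]
\]
belong to $C(\R;Y)$ and tend to zero in $Y$.
\end{lemma}

\begin{proof}
After a rotation, $\xi=e_3$. Fix $\Psi\in C_c^\infty((-\frac12,\frac12)^3)$ with $\int(\partial_1^2\Psi)^2=1$. Put $r=e^{-n}$, $s=r/n$, $\beta=nr^3$, $c=(n/\beta)^{1/2}$, and
\[
\Psi_n(t,x)=\beta^{-1/2}s^2\sum_{l\in\mathbb Z^3}\Psi\Bigl(\frac{nx_1-l_1}{r},\frac{nx_2-l_2}{r},\frac{n(x_3-ct)-l_3}{nr}\Bigr),\qquad\psi=\partial_1^2\Psi_n .
\]
The summands have disjoint supports. The function $\psi^2$ is $1/n$-periodic in $x$, with mean $1$. For $\zeta=\phi\Psi_n$, a multi-index $\gamma$ and $i\ge0$,
\begin{equation}\label{zeta}
\|\partial_t^i\partial_x^\gamma\zeta\|_q\le C\beta^{\frac1q-\frac12}s^{2-|\gamma|}n^{-\gamma_3}\Bigl(\frac c{ns}\Bigr)^i .
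\end{equation}
Define
\[
E=\partial_1\zeta\,(e_1\otimes e_3+e_3\otimes e_1)-2\partial_3\zeta\,e_1\otimes e_1,\qquad z_n=\diver E=(-\partial_1\partial_3\zeta,\,0,\,\partial_1^2\zeta).
\]
The field $z_n$ is solenoidal and compactly supported, and $(z_n,\cdot)=-[E]$. By \eqref{zeta} and Leibniz's rule,
\[
\|E\|_1\le Cs,\qquad\|\partial_tE\|_1\le Cn^{-1/2},\qquad\|z_n-\phi\psi e_3\|\le C/n,\qquad\|z_n\|_{7/4}\le C\beta^{1/14},
\]
and
\[
\|z_n\|_{1,p}\le Cs^{-1}\beta^{\frac1p-\frac12}=Cn^{\frac12+\frac1p}r^{\frac3p-\frac52}\to0,
\]
because $p<6/5$. This proves the assertions on $z_n$.

Next let $\mathsf g=c^{-1}\phi^2\psi^2e_3$. Then $\|\mathsf g\|\le Cn^{-1/2}$ and $\|\mathsf g\|_{1,p}\le Cs^{-1}\beta^{1/p-1/2}$. Let $\Phi$ be the solution with mean zero of $\Delta\Phi=\diver\mathsf g$ with homogeneous Neumann condition, and put $\tilde z_n=P(\mathsf g-\nabla\Phi)$. We have $\|\nabla\Phi\|\le\|\mathsf g\|$. In a $C^{1,1}$ domain the Neumann problem satisfies $\|\Phi\|_{2,q}\le C\|\Delta\Phi\|_q$ for $1<q<\infty$, see \cite[Chapter~2]{Gr}, so $\|\nabla\Phi\|_{1,p}\le C\|\mathsf g\|_{1,p}$. Apply the same estimate with $q=2$ to $\Phi$ times a cut-off which equals $1$ near $\partial\Omega$ and vanishes on the support of $\phi$. This gives $\|\nabla\Phi\|_{L^2(\partial\Omega)}\le C\|\mathsf g\|$. Hence $|\tilde z_n|_*+\|\tilde z_n\|\to0$.

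For $\varphi\in\T$ we have $(\tilde z_n,\varphi)=(\mathsf g,P\varphi)$, so $(\tilde z_n,\cdot)\to0$ in $Y$ by \eqref{HB}. Since $\partial_t\psi=-c\,\partial_3\psi$ and $DP\varphi=D\varphi$, integration by parts yields
\[
(\partial_t\tilde z_n,\varphi)-[\phi^2(\psi^2-1)e_3\otimes e_3](\varphi)=\int_\Omega(\psi^2-1)\,\partial_3(\phi^2)\,(P\varphi)_3 .
\]
The function $\psi^2-1$ has mean zero on each cell of side $1/n$ and is bounded in $L^1$. As $W^{1,4}\subset C^{0,1/4}$, the right-hand side is at most $Cn^{-1/4}\|P\varphi\|_{1,4}$ in absolute value. We conclude by \eqref{HB} and $\|z_n\otimes z_n-\phi^2\psi^2e_3\otimes e_3\|_1\le C/n$.
\end{proof}

In the rest of this section $\K$ is a compact metric space of parameters, and $\delta$ is a positive continuous function on $I$. We write $v^{\otimes2}=v\otimes v$.

\begin{lemma}\label{step}
Let $v$, $F$, $\gamma$ be continuous on $I\times\K$ with values in $H$, $Y$, $\R$, and let $N(F)<\gamma$. Then there is $\omega\in C(I\times\K;V)$ with $(\partial_t\omega,\cdot)\in C(I\times\K;Y)$ such that
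\begin{gather*}
|\omega|_*\le\delta,\qquad\|\omega\|^2\le\gamma+\delta,\qquad\bigl|\|v+\omega\|^2-\|v\|^2-\gamma\bigr|\le\delta,\\
\bigl\|F+(\partial_t\omega,\cdot)-[(v+\omega)^{\otimes2}-v^{\otimes2}]\bigr\|_Y\le\delta .
\end{gather*}
\end{lemma}

\begin{proof}
At a given point of $I\times\K$, choose $R\ge0$ with $[R]=F$ and $\int\tr R<\gamma$, and add a multiple of the identity to reach $\int\tr R=\gamma$. Approximate $R$ by simple functions and diagonalize their values. This gives a finite sum $R'$ of tensors $\phi^2\xi\otimes\xi$, as in Lemma~\ref{jet}, for which
\begin{equation}\label{R}
\|F-[R']\|_Y+\Bigl|\int_\Omega\tr R'-\gamma\Bigr|<\delta/2
\end{equation}
in a neighbourhood of that point. Take a countable, locally finite partition of unity subordinate to these neighbourhoods, consisting of squares of compactly supported functions which are continuous together with their time derivatives. By convexity, \eqref{R} then holds on all of $I\times\K$ for a locally finite sum
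\[
R'=\sum_{m\ge1}R_m,\qquad R_m=\chi_m^2\phi_m^2\,\xi_m\otimes\xi_m .
\]

We define successively $\omega_m=\chi_mz_n+\chi_m^2\tilde z_n$, using Lemma~\ref{jet} for $(\phi_m,\xi_m)$ with a large $n=n(m)$. Let $o_m=\omega_1+\dots+\omega_{m-1}$ and $v_m=v+o_m$. On the support of $\chi_m$, both $o_m$ and $v_m$ range in compact subsets of $H$. As $n\to\infty$, $\omega_m$ is bounded in $L^2$ and tends to zero in $L^{7/4}$. So its products with $o_m$ and $v_m$ tend to zero in $L^1$, uniformly. By Lemma~\ref{jet}, the four quantities
\begin{gather*}
|\omega_m|_*,\qquad\Bigl|\|o_{m+1}\|^2-\|o_m\|^2-\int_\Omega\tr R_m\Bigr|,\qquad\Bigl|\|v_{m+1}\|^2-\|v_m\|^2-\int_\Omega\tr R_m\Bigr|,\\
\bigl\|[R_m]+(\partial_t\omega_m,\cdot)-[v_{m+1}^{\otimes2}-v_m^{\otimes2}]\bigr\|_Y
\end{gather*}
are at most $2^{-m-1}\delta$ if $n(m)$ is large. Summing over $m$ and using \eqref{R} proves the lemma with $\omega=\sum\omega_m$.
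\end{proof}

\begin{proposition}\label{W}
Let $u$, $G$, $e$ be continuous on $I\times\K$ with values in $H$, $Y$, $\R$, and let
\[
\|u\|^2+N(G-[u\otimes u])<e .
\]
Then there is $w\in C(I\times\K;V)$ such that $|w|_*\le\delta$, $\|u+w\|^2=e$, and
\begin{equation}\label{weq}
\ddt(w,\varphi)=[(u+w)^{\otimes2}](\varphi)-G(\varphi)\qquad(\varphi\in\T).
\end{equation}
\end{proposition}

\begin{proof}
Starting from $w_0=0$, we construct $w_n$ such that
\[
F_n=G-[(u+w_n)^{\otimes2}]+(\partial_tw_n,\cdot)\qquad\text{and}\qquad\gamma_n=e-\|u+w_n\|^2
\]
satisfy $N(F_n)<\gamma_n$. Put $\beta_n=\min\{2^{-n},(\gamma_n-N(F_n))/2\}$. Apply Lemma~\ref{step} to $u+w_n$, $F_n$ and $\gamma_n-\beta_n$, with the tolerance $\min\{2^{-n-1}\delta,\min_\K\beta_n/20\}$, and let $w_{n+1}=w_n+\omega$. Then $|\gamma_{n+1}-\beta_n|\le\beta_n/20$, and so
\[
N(F_{n+1})\le\beta_n/4<\gamma_{n+1}\le2^{1-n},\qquad\|w_{n+1}-w_n\|^2\le\gamma_n .
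\]
Hence $w_n$ converges in $V$ locally uniformly, while $F_n\to0$ and $\gamma_n\to0$. The limit has the required properties.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{Coupling with the temperature}
For $\thet\in Z$ put $a(\thet)=M/\max\{M,\|\thet\|_Z\}$.

\begin{proposition}\label{close}
Fix $I$, $M$, $\rho$ and a background. Let $\delta\le1$ and $\ep$ be positive continuous functions on $I$, and let $e_0\in C([0,T])$. Assume that every solution of \eqref{app} with an admissible triple and $|w|_*\le\delta$ satisfies
\begin{equation}\label{strict}
\|u\|^2+N(G-[u\otimes u])+2j\le e_0-\ep\qquad\text{on }I .
\end{equation}
Then one such solution has the following properties. Its triple satisfies $b=a(\thet)\thet f$, and $\thet$ has the regularity \eqref{reg} and attains $\thet_0$. The pair $(v,\thet)$ satisfies \eqref{mom}--\eqref{ent} with $a(\thet)f$ in place of $f$. Moreover,
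\begin{equation}\label{out}
\|v\|^2+2j=e_0\ \text{ on }I,\qquad\|\thet\|_Z\le C\bigl(\|\thet_0\|_1+\|S:Dv\|_{L^1(Q)}+\|b\cdot v\|_{L^1(Q)}\bigr),
\end{equation}
where $C$ depends only on $\Omega$, $T$ and $\underline\kappa$.
\end{proposition}

\begin{proof}
Let $\K$ be the closure of the set of pairs $(y,j)$ arising from the solutions in the hypothesis. It is nonempty and compact by Lemmas~\ref{exist} and~\ref{comp}. The functions $u$ and $G$ of \eqref{uGj}, and $e=e_0-2j$, are continuous on $I\times\K$, and \eqref{strict} persists there. Proposition~\ref{W} therefore gives a continuous map $W:\K\to C(I;V)$, where the target carries the topology of locally uniform convergence.

We regard $\K$ as a compact subset of $L^1(Q)^3\times L^1(0,T)$. By Dugundji's theorem \cite{Du}, $W$ extends continuously to this whole space, with values in the convex hull of $W(\K)$. All values then lie in a compact subset of $C(I;V)$ and satisfy $|w|_*\le\delta$ and $\|w\|\le C$.

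Let $V_m$ be the Galerkin spaces of Appendix~\ref{a:gal}. Let $\Pi_m$ be orthogonal projections onto increasing finite-dimensional spaces of smooth, compactly supported solenoidal fields, with dense union in $H$. Given
\[
(\bar y,\bar j,\bar\thet)\in C([0,T];V_m)\times C([0,T])\times Z,
\]
put
\[
w=W(\bar y,\bar j),\quad v=U+\mu\bar y+w,\quad\hat\thet=\max\{\bar\thet,1/m\},\quad b=a(\bar\thet)\bar\thet f .
\]
The triple $(\hat\thet,b,w)$ is admissible. Define $y$ by evaluating the right-hand side of the Galerkin equations at $\bar y$ and this triple, and integrating in time from the Galerkin initial value. Define $j$ by \eqref{uGj} with $A_{\hat\thet}$. Define $\thet$ as the solution of the linear Neumann problem
\begin{equation}\label{heat}
\partial_t\thet+\diver(\thet\,\Pi_mv)-\diver(\kappa(\hat\thet)\nabla\thet)=r^m-c^m\thet,\qquad\thet(0)=\min\{m,\max\{\thet_0,1/m\}\},
\end{equation}
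where $r^m=\min\{S^*(\hat\thet,Dv):Dv,\,m\}$, and $c^m$ is $a(\bar\thet)$ times the truncation of $v\cdot f$ to $[-m,m]$.

By the maximum principle, $e^{-mT}/m\le\thet\le C(m)$. The energy estimate for \eqref{heat}, the Aubin--Lions lemma and uniqueness show that $\thet$ depends continuously and compactly on the input. The same is true of $(y,j)$ by dominated convergence and the Arzel\`a--Ascoli theorem. If the input equals $\tau$ times the output for some $\tau\in[0,1]$, the estimate leading to \eqref{C0} bounds $\bar y$ independently of $\tau$, and then $\bar j$ and $\bar\thet$ are bounded as well. So Schaefer's theorem gives a fixed point $(y^m,j^m,\thet^m)$.

Let $w^m$, $v^m$, $b^m$ be the corresponding fields. By \eqref{C0}, $v^m$ is bounded in $L^\infty(0,T;H)$, and $r^m$ is bounded in $L^1(Q)$. So is $c^m\thet^m$, since $|c^m\thet^m|\le|b^m||v^m|$. By Lemma~\ref{heatlem}(a), along a subsequence $\thet^m\to\thet>0$ in $Z$ and almost everywhere. Hence $b^m\to b=a(\thet)\thet f$ in $Z$. We may also assume $w^m\to w$ in $C(I;V)$.

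By Lemma~\ref{gal}, $(y^m,j^m)\to(y,j)$ in $L^1(Q)^3\times L^1(0,T)$, where $y$ solves \eqref{app} for $(\thet,b,w)$, and $r^m\rightharpoonup S:Dv$ in $L^1(Q)$. Lemma~\ref{heatlem}(b) now gives all the assertions on $\thet$. Finally, $(y,j)\in\K$ and $w=\lim W(y^m,j^m)=W(y,j)$. Thus $\|v\|^2=e_0-2j$, and the sum of \eqref{mean} and \eqref{weq} is \eqref{mom}.
\end{proof}

\subsection{Proof of (i) and (ii)}\label{s:12}
Take the trivial background, so that $u=y$. Let $\delta\le1$ be continuous, positive and nondecreasing on $I$. If $|w|_*\le\delta$, then \eqref{ey} and \eqref{C0} give
\[
\|y(t)\|^2+2j(t)\le\|v_0\|^2+2\int_0^t\bigl(\langle A_\thet v,w\rangle-(b,w)\bigr)\le\|v_0\|^2+C_1\delta(t),
\]
with $C_1\ge1$ independent of $\delta$. Choose $\delta$ with $C_1\delta\le\rho/2$. By \eqref{small}, condition \eqref{strict} holds with $e_0=\|v_0\|^2+2\rho$ and $\ep=\rho/2$.

Consider the pair given by Proposition~\ref{close}. Its identity in \eqref{out}, together with \eqref{int} for $\psi$ independent of $x$, gives \eqref{tot}. Hence $\|v\|$ and $\|\thet\|_1$ are bounded independently of $M$. Since $\|\thet\|\le\|\thet\|_1^{1/8}\|\thet\|_{7/3}^{7/8}$, we get from \eqref{out}
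\[
\|b\cdot v\|_{L^1(Q)}\le C\|\thet\|_Z^{7/8},\qquad\|S:Dv\|_{L^1(Q)}\le C+\|b\cdot v\|_{L^1(Q)},\qquad\|\thet\|_Z\le C\bigl(1+\|\thet\|_Z^{7/8}\bigr),
\]
with constants independent of $M$. If $M$ was chosen large enough, then $a(\thet)=1$.

For (i), take $I=(0,T]$. As $t\to0$ we have $|w(t)|_*\to0$ and $\|v(t)\|\to\|v_0\|$. Hence $v(t)\to v_0$ in $H$.

For (ii), take $I=[0,T]$ and a constant $\rho>0$, and put $\tilde v_0=v(0)$. Then $\|\tilde v_0\|^2=\|v_0\|^2+2\rho$, so $(v,\thet)$ is a weak solution for the datum $\tilde v_0$. Since also $|\tilde v_0-v_0|_*\le\rho$, we have $\tilde v_0\to v_0$ in $H$ as $\rho\to0$. \qed

\subsection{Proof of (iii)}
Now $b=0$, and $A=A_\thet$ does not depend on $\thet$. We first construct the velocity. Put $\m(u,v)=\langle Au-Av,u-v\rangle$ for fields $u,v$. This quantity also satisfies \eqref{qt}, because $K\ge2$.

A \emph{subsolution} is a pair $u\in C([0,T];H)\cap X$, $F\in C([0,T];Y)$ with $u(0)=v_0$ and
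\[
\ddt(u,\varphi)=[u\otimes u](\varphi)+F(\varphi)-\langle Au,\varphi\rangle\qquad(\varphi\in\T).
\]
Its \emph{deficit} and \emph{excess} are
\[
d_u(t)=\|v_0\|^2-\|u(t)\|^2-2\int_0^t\langle Au,u\rangle,\qquad\E_u=N(F)-d_u .
\]
For a gauge $\rho\le1$, let $\mathcal S(\rho)$ be the set of subsolutions with $\E_u\le\rho$. Its members satisfy $d_u\ge-\rho$. So $u$, $F$ and $Au$ are bounded in their spaces, independently of $\rho$. The set is nonempty: solve \eqref{app} with the trivial background and $w=0$, and take $F=\Gamma(t,y)-[y\otimes y]$ with $F(0)=0$. Here and below $I=(0,T]$.

An average of subsolutions is not a subsolution, since $A$ is nonlinear. The next lemma repairs this by adding one more component $y$, which absorbs the mismatch of the viscous forces.

\begin{lemma}\label{mix}
Let $(u_i,F_i)$ be finitely or countably many subsolutions with $\E_{u_i}\le1$. Let $\nu_i>0$ and $\nu=\sum\nu_i\le1/(2K)$. Consider the background
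\[
\mu=1-\nu,\qquad U=\sum\nu_iu_i,\qquad G_0=\sum\nu_i\bigl([u_i\otimes u_i]+F_i\bigr),\qquad h_0=\sum\nu_iAu_i,
\]
and a gauge $\rho$. Let $y$ solve \eqref{app} with $|w|_*\le\delta$, where $0\le\delta\le1$ is nondecreasing. Put $F=G-[u\otimes u]$ and $d=\|v_0\|^2-\|u\|^2-2j$. Then, with $C_2$ independent of $y$ and $\delta$,
\begin{align}
N(F)-d&\le\sum\nu_i\E_{u_i}+\rho+C_2\delta,\label{m1}\\
d&\ge\sum\nu_i\Bigl(d_{u_i}+\|u_i-u\|^2+\int_0^t\m(u_i,v)\Bigr)-C_2\delta .\label{m2}
\end{align}
If $w=0$, then $(u,F)$ is a subsolution with $d_u=d$.
\end{lemma}

\begin{proof}
Let
\[
\mathcal V=\sum\nu_i\|u_i\|^2+\mu\|y\|^2-\|u\|^2=\sum\nu_i\|u_i-u\|^2+\mu\|y-u\|^2 .
\]
We have
\[
F=\sum\nu_iF_i+\mu\bigl(\Gamma(t,y)-[y\otimes y]\bigr)+\Bigl[\sum\nu_i(u_i-u)^{\otimes2}+\mu(y-u)^{\otimes2}\Bigr].
\]
By \eqref{small}, $F$ extends continuously to $t=0$, and
\begin{equation}\label{NF}
N(F)\le\sum\nu_iN(F_i)+\rho+\mathcal V .
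\end{equation}
By \eqref{ey}, $\mu(\|v_0\|^2-\|y\|^2)\ge2\int_0^t\langle Av-h_0,y\rangle$, where $\mu y=v-U-w$. The term containing $w$ is bounded by $C_2\delta$, thanks to \eqref{C0}. Therefore
\[
d\ge\mathcal V+\sum\nu_id_{u_i}+2\int_0^t\Lambda-C_2\delta,\qquad\Lambda=\sum\nu_i\langle Au_i,u_i\rangle+\frac1\mu\langle Av-h_0,v-U\rangle-\langle Av,v\rangle .
\]
Expanding the products and then using \eqref{qt}, we find
\[
\mu\Lambda=\sum_i\nu_i\m(u_i,v)-\frac12\sum_{i,l}\nu_i\nu_l\m(u_i,u_l)\ge(1-K\nu)\sum_i\nu_i\m(u_i,v).
\]
So $2\Lambda\ge\sum\nu_i\m(u_i,v)\ge0$. This gives \eqref{m2} and, together with \eqref{NF}, also \eqref{m1}. The last assertion follows from \eqref{mean}.
\end{proof}

Next we show that a positive deficit can be turned into a negative excess.

\begin{lemma}\label{restart}
Let $\rho\le\frac12$ be a gauge, and let $(u,F)\in\mathcal S(\rho)$. Suppose that $d_u(\tau)>\ep>0$ for some $\tau\le T/2$. Then some member of $\mathcal S(2\rho)$ has excess at most $-\ep/2$ on $[2\tau,T]$.
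\end{lemma}

\begin{proof}
Note that $\tau>0$. Let $\ep'=\min\{\rho(\tau)/3,\ep/4\}$. Choose $R\ge0$ with $[R]=F(\tau)$ and $\int\tr R\le N(F(\tau))+\ep'$. For $0<h\le\tau$ and $t>\tau$ put
\[
l(t)=\bigl((t-\tau)^{-1/(2p')}-h^{-1/(2p')}\bigr)_+,\qquad\tilde R(t)=\min\{1,l(t)/|R|\}\,R,\qquad\tilde R(\tau)=R .
\]
Then $\tilde R\in C([\tau,T];L^1)$, $0\le\tilde R\le R$, and $\tilde R=0$ for $t\ge\tau+h$. Moreover $\tilde R\to0$ in $L^{p'}((\tau,T)\times\Omega)$ as $h\to0$.

Solve \eqref{app} on $[\tau,T]$ with initial value $u(\tau)$ and $w=0$. Use the background $\mu=1$, $U=0$, $G_0=[\tilde R]$, $h_0=(\tilde R,0)$, and a gauge on $[\tau,T]$ bounded by $\ep'$. Replace $(u,F)$ on $(\tau,T]$ by
\[
\bigl(y,\ [\tilde R]+\Gamma(t,y)-[y\otimes y]\bigr).
\]
By \eqref{small} the new stress is continuous at $\tau$, so we obtain a subsolution. For small $h$, \eqref{ey} and \eqref{C0} show that its deficit on $[\tau,T]$ is at least $d_u(\tau)-\ep'$. Hence its excess there is at most
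\[
\int_\Omega\tr\tilde R(t)+2\ep'-d_u(\tau).
\]
This is at most $\E_u(\tau)+3\ep'\le2\rho(t)$ for $t\ge\tau$, and at most $-\ep/2$ for $t\ge\tau+h$.
\end{proof}

\begin{lemma}\label{local}
For every $v_0\in H$ there are $t_1\in(0,T]$ and $v\in C([0,t_1];H)$ with $v(0)=v_0$, of finite $X$-norm on $(0,t_1)$, which satisfies \eqref{mom} and \eqref{kin} on $[0,t_1]$.
\end{lemma}

\begin{proof}
We distinguish two cases.

\emph{Case 1. There is $t_1>0$ with the following property: for each $\ep>0$ there is a gauge $\rho$ such that $d_u\le\ep$ on $[0,t_1]$ for all $(u,F)\in\mathcal S(\rho)$.}

Choose such gauges $\rho_n$ for $\ep=1/n$, with $\rho_{n+1}\le\rho_n\le1/n$, and take $(u_n,F_n)\in\mathcal S(\rho_n/2)$. On $[0,t_1]$ we have $|d_{u_n}|\le1/n$ and $N(F_n)\le2/n$. For $l>n$, apply Lemma~\ref{mix} to $u_n$ and $u_l$, with both weights equal to $1/(4K)$, the gauge $\rho_n/2$ and $w=0$. By \eqref{m1}, the resulting subsolution belongs to $\mathcal S(\rho_n)$, so its deficit is at most $1/n$ on $[0,t_1]$. Then \eqref{m2} and \eqref{qt} give
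\begin{equation}\label{cauchy}
\|u_n(t)-u_l(t)\|^2+\int_0^t\m(u_n,u_l)\le C/n\qquad(t\le t_1).
\end{equation}
Thus $u_n\to v$ in $C([0,t_1];H)$. Along a subsequence, $u_n\rightharpoonup v$ in $X$ and $Au_n\rightharpoonup h$ in $X'$ on $(0,t_1)$. Since $d_{u_n}\to0$,
\[
2\int_0^t\langle Au_n,u_n\rangle\to\|v_0\|^2-\|v(t)\|^2 .
\]
Letting $l\to\infty$ and then $n\to\infty$ in \eqref{cauchy} shows that this limit equals $2\int_0^t\langle h,v\rangle$. Minty's argument gives $h=Av$. Hence $v$ satisfies \eqref{kin}, and it satisfies \eqref{mom} because $F_n\to0$.

\emph{Case 2. There is no such $t_1$.}

For each $i\ge1$ there is then $\ep_i\in(0,1]$ such that every $\mathcal S(\rho)$ has a member whose deficit exceeds $\ep_i$ at some time in $[0,2^{-i-1}T]$. The numbers $\ep_i$ do not depend on $\rho$. Put $\nu_i=2^{-i}/(2K)$ and
\[
\lambda(t)=\frac12\sum_{i:\ 2^{-i}T\le t}\nu_i\ep_i .
\]
This function is positive and nondecreasing on $(0,T]$, so there is a gauge $\rho\le\lambda/4$. Lemma~\ref{restart} gives $(u_i,F_i)\in\mathcal S(2\rho)$ with $\E_{u_i}\le-\ep_i/2$ on $[2^{-i}T,T]$. Hence $\sum\nu_i\E_{u_i}\le\rho-\lambda$.

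Use the background of Lemma~\ref{mix} for this family, and a gauge $\delta\le1$ with $C_2\delta\le\rho$. By \eqref{m1}, $N(F)-d\le3\rho-\lambda\le-\rho$. This is \eqref{strict} with $e_0=\|v_0\|^2$ and $\ep=\rho$. Proposition~\ref{close} gives a velocity satisfying \eqref{mom} and \eqref{kin} on $(0,T]$. As $t\to0$ we have $|w(t)|_*\to0$ and $\|v(t)\|\to\|v_0\|$, so $v(t)\to v_0$ in $H$. The lemma holds with $t_1=T$.
\end{proof}

By Lemma~\ref{local} and Zorn's lemma, there is a maximal $v\in C([0,t^*);H)$, with $0<t^*\le T$, which starts from $v_0$ and satisfies \eqref{mom} and \eqref{kin}. Its $X$-norm on $(0,t^*)$ is finite by \eqref{kin}. So $v(t)$ has a weak limit $v^*$ as $t\uparrow t^*$, and we set $v(t^*)=v^*$. If $t^*=T$, the velocity is constructed.

Otherwise put $d^*=\lim_{t\uparrow t^*}\|v(t)\|^2-\|v^*\|^2\ge0$. If $d^*=0$, the limit is strong, and Lemma~\ref{local} applied at $t^*$ contradicts maximality. Hence $d^*>0$. Apply the construction of Subsection~\ref{s:12} on $I=(t^*,T]$, with the datum $v^*$, the constant $\rho=d^*/2$, and $\delta(t)\to0$ as $t\downarrow t^*$. It gives a weakly continuous extension of $v$ which satisfies \eqref{mom} and
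\[
\|v(t)\|^2+2\int_{t^*}^t\langle Av,v\rangle=\|v^*\|^2+d^*\qquad(t>t^*).
\]
Thus \eqref{kin} holds for all $t\ne t^*$.

It remains to find the temperature. With $v$ fixed and $c^m=0$, the map $\bar\thet\mapsto\thet$ defined by \eqref{heat} has a fixed point in $Z$ by Schauder's theorem. Lemma~\ref{heatlem} yields $\thet$ satisfying \eqref{int}, \eqref{ent} and the initial condition. Finally, \eqref{tot} with $\rho=0$ follows from \eqref{kin} and \eqref{int}. \qed

\appendix
\section{Limits in the Galerkin and heat equations}

\subsection{The Galerkin approximation}\label{a:gal}
Choose a sequence which is dense in $V\cap L^{5/2}$ and contains a subset of $\T$ that is dense in $H$. Let $V_m$ be the span of its first $m$ terms. A \emph{Galerkin solution} is an absolutely continuous $y^m:[0,T]\to V_m$ which satisfies \eqref{app} for $\varphi\in V_m$, with $\Gamma$ replaced by $1_{\{t>1/m\}}\Gamma$, and starts from the orthogonal projection of $v_0$ onto $V_m$. Relations \eqref{ey}--\eqref{upper} hold for it, with $\mathcal H$ multiplied by $1_{\{t>1/m\}}$. So Galerkin solutions exist by Carath\'eodory's theorem, and Lemma~\ref{exist} is a special case of the following result.

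\begin{lemma}\label{gal}
Let $y^m$ be Galerkin solutions for admissible triples $(\thet^m,b^m,w^m)$. Assume that $\thet^m\to\thet>0$ a.e., $b^m\to b$ in $Z$, and $w^m\to w$ in $C(I;V)$. Then a subsequence converges in $L^1(Q)$ to a solution $y$ of \eqref{app} for $(\thet,b,w)$. Moreover, $j^m\to j$ pointwise and boundedly, and
\[
S^*(\thet^m,Dv^m):Dv^m\rightharpoonup S^*(\thet,Dv):Dv\qquad\text{in }L^1(Q).
\]
\end{lemma}

\begin{proof}
As in Lemma~\ref{comp}, a subsequence converges to some $y$ in $C_{\rm weak}([0,T];H)$, in $L^1(Q)$, almost everywhere in $Q$, and in $H$ at almost every time. It converges weakly in $X$ and in $L^{5/2}((\tau,T)\times\Omega)$ for $\tau>0$, and $A_{\thet^m}v^m\rightharpoonup h$ in $X'$. These convergences identify the limit of $\Gamma(t,y^m)$. Hence $y$ satisfies \eqref{app} with $h$ in place of $A_\thet v$. By Steklov averaging, $y\in C((0,T];H)$, and $y$ satisfies the corresponding identity \eqref{ey} for $s>0$.

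Let $\tau>0$ be a time of strong convergence. Compare the identities \eqref{ey} for $y^m$ and $y$ on $(\tau,T)$, using the lower semicontinuity of $\|y(T)\|$ and of $\int_\tau^T\mathcal H$. Since $w^m\to w$ in $X$, we get
\[
\limsup_m\int_\tau^T\langle A_{\thet^m}v^m,v^m\rangle\le\int_\tau^T\langle h,v\rangle .
\]
For each fixed $B\in L^p(Q)$, $S^*(\thet^m,B)\to S^*(\thet,B)$ in $L^{p'}(Q)$. Minty's argument gives $h=A_\thet v$. It also shows that the nonnegative functions
\[
\bigl(S^*(\thet^m,Dv^m)-S^*(\thet^m,Dv)\bigr):(Dv^m-Dv)\qquad\text{and}\qquad\alpha|v^m-v|^2
\]
tend to zero in $L^1((\tau,T)\times\Omega)$ and $L^1((\tau,T)\times\partial\Omega)$, respectively. Expanding the first product proves the weak convergence of the dissipation on $(\tau,T)$.

On the remaining interval, \eqref{upper} gives
\[
0\le\limsup_m\mu^{-2}\int_0^\tau\langle A_{\thet^m}v^m,v^m\rangle\le\tfrac12\|v_0\|^2-\tfrac12\|y(\tau)\|^2+\varpi(\tau).
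\]
The right-hand side tends to zero as $\tau\to0$, because $y(\tau)\rightharpoonup v_0$. Therefore no dissipation concentrates at $t=0$, and $y$ is strongly continuous there. The remaining assertions follow.
\end{proof}

\subsection{The heat equation}
The estimates below are those of Boccardo and Gallou\"et \cite{BG}. We include them to show that an $L^2$ drift suffices.

\begin{lemma}\label{heatlem}
Let $\thet^m$ solve \eqref{heat} with $\hat\thet=\max\{\thet^m,1/m\}$, drift $\Pi_mv^m$, $0\le r^m\le m$ and $|c^m|\le m$. Assume that $v^m$ and $c^m$ are bounded in $L^\infty(0,T;L^2)$, and that $r^m$ and $c^m\thet^m$ are bounded in $L^1(Q)$.
\begin{enumerate}
\item[(a)] A subsequence converges in $Z$ and a.e.\ to some $\thet>0$ with the regularity \eqref{reg}.
\item[(b)] Assume also that $v^m\to v$ and $c^m\to c$ a.e., and that $r^m\rightharpoonup r$ in $L^1(Q)$. Then \eqref{int} and \eqref{ent} hold with $r$ and $c$ in place of $S:Dv$ and $v\cdot f$. The datum $\thet_0$ is attained in $L^1$, and
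\[
\|\thet\|_Z\le C(\Omega,T,\underline\kappa)\bigl(\|\thet_0\|_1+\|r\|_{L^1(Q)}+\|c\thet\|_{L^1(Q)}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L_m=\|\thet^m(0)\|_1+\|r^m-c^m\thet^m\|_{L^1(Q)}$ and $z=\thet^m/L_m$. Test the equation by $1$ and by $(1+z)^{-\epsilon}$, where $0<\epsilon<1$. The drift drops out, and we obtain
\[
\sup_t\|z\|_1\le1,\qquad\int_Q\frac{|\nabla z|^2}{(1+z)^{1+\epsilon}}\le C(\epsilon).
\]
So $(1+z)^{(1-\epsilon)/2}$ is bounded in $L^2(0,T;L^6)$. Interpolation gives
\[
\|\thet^m\|_{L^s(0,T;L^q)}\le CL_m\qquad\text{whenever }s\ge1,\ 1\le q<3,\ \tfrac2s+\tfrac3q>3 .
\]
This range contains a neighbourhood of $(s,q)=(8/7,7/3)$. H\"older's inequality then bounds $\nabla\thet^m$ in $L^q(Q)$ for $q<5/4$. By the equation, $\partial_t\thet^m$ is bounded in $L^1(0,T;(W^{1,\infty})^*)$. The Aubin--Lions lemma gives convergence in $L^1(Q)$, and hence in $Z$.

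Testing by $\psi/\thet^m$ shows that $\eta^m=\log\thet^m$ satisfies the analogue of \eqref{ent} with equality. Taking $\psi$ independent of $x$ and using $(\eta^m)_+\le\thet^m$, we see that $\eta^m$ is bounded in $L^\infty(0,T;L^1)\cap L^2(0,T;W^{1,2})$. By Fatou's lemma $\thet>0$ a.e. Moreover $\eta^m\to\eta$ in $L^2(Q)$, since $\eta^m$ is bounded in $L^{8/3}(Q)$.

(b) We have $\Pi_mv^m\rightharpoonup^*v$ in $L^\infty(0,T;L^2)$, and $c^m\to c$ in $L^8(0,T;L^{7/4})=Z^*$. So $c^m\thet^m\to c\thet$ in $L^1(Q)$. This gives \eqref{int} and the stated estimate. In the entropy identity we use weak lower semicontinuity for the term with $|\nabla\eta^m|^2$. For $\psi\ge0$ and $\epsilon>0$ we also have
\[
\liminf_m\int_Q\frac{r^m\psi}{\thet^m}\ge\lim_m\int_Q\frac{r^m\psi}{\thet^m+\epsilon}=\int_Q\frac{r\psi}{\thet+\epsilon}.
\]
Letting $\epsilon\to0$ proves \eqref{ent}.

Finally, let $\chi\in C^1(\overline\Omega)$ be positive, and put
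\[
\mathcal I(\thet)=\int_\Omega\bigl(\thet-\chi-\chi\log(\thet/\chi)\bigr)\ge\|\sqrt\thet-\sqrt\chi\|^2 .
\]
By \eqref{int} and \eqref{ent}, $\operatorname{ess\,limsup}_{t\to0}\mathcal I(\thet(t))\le\mathcal I(\thet_0)$. By \eqref{data}, $\mathcal I(\thet_0)$ can be made arbitrarily small by letting $\chi$ approximate two-sided truncations of $\thet_0$. Hence $\sqrt{\thet(t)}\to\sqrt{\thet_0}$ in $L^2$, and $\thet(t)\to\thet_0$ in $L^1$, as $t\to0$ outside a null set.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABK} A.~Abbatiello, M.~Bul\'{\i}\v{c}ek, P.~Kaplick\'y, \emph{On the stability of solutions to non-Newtonian Navier--Stokes--Fourier-like systems in the supercritical case}, arXiv:2601.16868.
\bibitem{ABL} A.~Abbatiello, M.~Bul\'{\i}\v{c}ek, D.~Lear, \emph{On the existence of solutions to generalized Navier--Stokes--Fourier system with dissipative heating}, Meccanica 59 (2024); arXiv:2401.17030.
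\bibitem{AF} A.~Abbatiello, E.~Feireisl, \emph{On a class of generalized solutions to equations describing incompressible viscous fluids}, Ann. Mat. Pura Appl. 199 (2020), 1183--1195.
\bibitem{AG} C.~Amrouche, V.~Girault, \emph{Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension}, Czechoslovak Math. J. 44 (1994), 109--140.
\bibitem{BG} L.~Boccardo, T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.
\bibitem{BCV} T.~Buckmaster, M.~Colombo, V.~Vicol, \emph{Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1}, J. Eur. Math. Soc. 24 (2022), 3333--3378.
\bibitem{BMS} J.~Burczak, S.~Modena, L.~Sz\'ekelyhidi, \emph{Non uniqueness of power-law flows}, Comm. Math. Phys. 388 (2021), 199--243.
\bibitem{CFK} E.~Chiodaroli, E.~Feireisl, O.~Kreml, \emph{On the weak solutions to the equations of a compressible heat conducting gas}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 225--243.
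\bibitem{DW} J.~Demmel, E.~Wiedemann, \emph{Global existence of admissible weak solutions for the incompressible Euler equations}, arXiv:2612.15427.
\bibitem{DE} L.~Diening, F.~Ettwein, \emph{Fractional estimates for non-differentiable elliptic systems with general growth}, Forum Math. 20 (2008), 523--556.
\bibitem{DRW} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka, J.~Wolf, \emph{Existence of weak solutions for unsteady motions of generalized Newtonian fluids}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 1--46.
\bibitem{Du} J.~Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. 1 (1951), 353--367.
\bibitem{Gr} P.~Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, Boston, 1985.
\bibitem{KRT} Y.~Kagei, M.~R\r{u}\v{z}i\v{c}ka, G.~Th\"ater, \emph{Natural convection with dissipative heating}, Comm. Math. Phys. 214 (2000), 287--313.
\bibitem{SW} L.~Sz\'ekelyhidi, E.~Wiedemann, \emph{Young measures generated by ideal incompressible fluid flows}, Arch. Ration. Mech. Anal. 206 (2012), 333--366.
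\end{thebibliography}

\end{document}
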